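\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newcommand{\dn}{\mathit{ndes}}
\newcommand{\mn}{\mathit{nmaj}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Bx}{\mathit{Box}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\ $\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf A Carlitz Identity\\ for the Rational $q$-Catalan Numbers}\\[0.6cm]
Claude. Autonomous unpublished manuscript
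\end{center}

\begin{abstract}
We show that, for every $a$, the rational $q$-Catalan numbers $\Cat(a,b;q)$
with $b$ coprime to $a$ are the distributions of a single periodic statistic
on the root lattice of type $A_{a-1}$. This proves a conjecture of Johnson
and Armstrong, previously known for $a\le 20$. We also obtain an identity of
Carlitz type for these polynomials, and prove the conjecture that their
coefficients weakly increase with $b$.
\end{abstract}

\section{Introduction}

Carlitz's identity \cite{Ca} writes $\sum_{r\ge0}[r+1]_q^n\,t^r$ as a fraction
with denominator $\prod_{i=0}^n(1-tq^i)$, whose numerator counts permutations
by descent number and major index. Adin, Brenti and Roichman \cite{ABR}
carried it over to signed permutations by enlarging the descent set to a
multiset. They adjoin a subset of $\{1,\ldots,n\}$ and record the size $\dn$
and the sum $\mn$ of the result. This multiplies the numerator by
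$\prod_{i=1}^n(1+tq^i)$ and turns each factor $1-tq^i$, $i\ge1$, of the
denominator into $1-t^2q^{2i}$. Adjoining up to $a-1$ copies of each element
gives $1-t^aq^{ai}$ instead (see \cite{Ba}, and \cite{BB} for a polyhedral
interpretation).

We apply this change of denominator to the {\em rational $q$-Catalan numbers}
\begin{equation}\label{cat}
\Cat(a,b;q)=\frac{(1-q^{b+1})(1-q^{b+2})\cdots(1-q^{b+a-1})}
{(1-q^2)(1-q^3)\cdots(1-q^a)} .
\end{equation}
For coprime $a$ and $b$ these are polynomials with nonnegative coefficients
\cite{Ha}, and the rational shuffle theorem \cite{Me} expresses them as sums
over Dyck paths, with a statistic that depends on $b$. At $q=1$ there is a
model in which $b$ enters only as a bound. For $x\in\Z^{a-1}$ put
\[ \dn(x)=\sum_{i=1}^{a-1}x_i,\qquad \mn(x)=\sum_{i=1}^{a-1}ix_i , \]
and let
\[ R=\{x\in\Z^{a-1}:\ a\mid \mn(x)\},\qquad
\Delta_b=\{x\in\N^{a-1}:\ \dn(x)\le b\}. \]
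Here $R$ is the root lattice of type $A_{a-1}$, written in the basis of
fundamental weights, and $|R\cap\Delta_b|=\Cat(a,b;1)$. In his work on
simultaneous core partitions, Johnson \cite{Jo} conjectured a $q$-analogue of
this count. We state it in the form given by Armstrong \cite{Ar}.

\begin{prb}\label{prob} (Johnson, Armstrong):
Show that for each $a\ge2$ there is a function $J:R\to\Z$ such that
\begin{itemize}
\item[{\rm (J1)}] $J(x+ay)=J(x)+a\cdot\mn(y)$ for all $x\in R$ and
$y\in\Z^{a-1}$;
\item[{\rm (J2)}] $\sum_{x\in R\cap\Delta_b}q^{J(x)}=\Cat(a,b;q)$ for all
$b\ge1$ coprime to $a$.
\end{itemize}
\end{prb}

Armstrong calls such a function a {\em Johnson statistic}. He reduced its
existence to the nonnegativity of finitely many polynomials, the
{\em $q$-Catalan germs}, and established this for $a\le20$. We know of no
result for larger $a$. He also points out that the Dyck path formula does not
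prove the weaker {\em monotonicity conjecture}, which says that
$\Cat(a,b';q)-\Cat(a,b;q)$ has nonnegative coefficients whenever $b<b'$ are
coprime to $a$.

In this paper we solve Problem \ref{prob} for all $a$, and prove the
nonnegativity of the germs and the monotonicity conjecture. We construct one
decreasing chain of ideals $I_b$ in a graded polynomial ring, with quotients
of Hilbert series $\Cat(a,b;q)$. Multiplication by
$\prod_{i=1}^{a-1}(1-t^aq^{ai})$ is then realized by an acyclic Koszul complex,
so that the new numerators are again Hilbert series of a chain of quotient
rings. The resulting statistic is defined by sorting the monomials of the
germs; we do not give a closed formula for it.

Algebras with Hilbert series (\ref{cat}) go back to Haiman \cite{Ha} and to
Fantechi, G\"ottsche and van Straten \cite{FGS}. The latter come from the
equation $U^b=V^a$ between polynomials, that is, from the operator
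$V\mapsto aUV'-bU'V$, which depends on $b$. Our construction is modeled on
this one, but uses an operator with periodic coefficients that serves all $b$
at once.

Section 2 fixes notation, carries out the change of denominator, and quotes
two facts from commutative algebra. Section 3 constructs the operator
(Theorem \ref{generic}). Section 4 studies its ideals of minors, and proves
monotonicity (Corollary \ref{mono}), the existence of Johnson statistics
(Theorem \ref{main}), and the Carlitz identity (Corollary \ref{carlitz}).

\section{Notation and Preliminaries}

We write $\N=\{0,1,2,\ldots\}$, $[i,j]=\{i,i+1,\ldots,j\}$ and
$[i]_q=1+q+\cdots+q^{i-1}$. The Hilbert series of a graded vector space $M$ is
denoted $\Hilb(M)$. For $a=2$ the function $J(x)=x$ solves Problem \ref{prob},
so we fix $a\ge3$ from now on. An integer $b$ is {\em admissible} if it is
positive and coprime to $a$.

A vector $x\in\N^{a-1}$ encodes the multiset
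$\{1^{x_1},\ldots,(a-1)^{x_{a-1}}\}$, of size $\dn(x)$ and sum $\mn(x)$.
Define $\Cat(a,b;q)$ by (\ref{cat}) for all $b\ge0$, and as $0$ for $b<0$. By
the $q$-binomial theorem,
\begin{equation}\label{simplex}
[a]_q\sum_{b\ge0}\Cat(a,b;q)\,t^b
=\sum_{b\ge0}t^b\sum_{x\in\Delta_b}q^{\mn(x)}
=\frac1{\prod_{i=0}^{a-1}(1-tq^i)} .
\end{equation}
Let $\Bx=[0,a-1]^{a-1}$ be the set of multisets with multiplicities less than
$a$. For $b\in\Z$ put
\[ G_b(q)=\frac1{[a]_q}\sum_{x\in \Bx\cap\Delta_b}q^{\mn(x)} , \]
so that $G_b=0$ for $b<0$. The germs of \cite{Ar} are $G_1$ and the
differences $G_{b'}-G_b$, where $b<b'$ are consecutive admissible integers.
For example, if $a=4$ then
\begin{align*}
G_1&=1, & G_3-G_1&=q^2+q^3+q^4+q^6, & G_5-G_3&=q^5[6]_q,\\
&& G_7-G_5&=q^9+q^{11}+q^{12}+q^{13}, & G_9-G_7&=q^{15},
\end{align*}
and the later germs vanish. The next proposition is the change of denominator
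of \cite{ABR}, with $a$ in place of $2$; compare \cite{Jo} and \cite{Ar}.

\begin{pro}\label{change}
Let $b\in\Z$. Then
\begin{align}
\Cat(a,b;q)&=\sum_{y\in\N^{a-1}}q^{a\cdot\mn(y)}\,G_{b-a\cdot\dn(y)}(q),
\label{up}\\
G_b(q)&=\sum_{y\in\{0,1\}^{a-1}}(-1)^{\dn(y)}q^{a\cdot\mn(y)}\,
\Cat(a,b-a\cdot\dn(y);q). \label{down}
\end{align}
\end{pro}
\pf We have
\[ [a]_q\sum_{b\ge0}G_b(q)\,t^b
=\frac1{1-t}\sum_{x\in\Bx}t^{\dn(x)}q^{\mn(x)}
=\frac{\prod_{i=1}^{a-1}(1-t^aq^{ai})}{\prod_{i=0}^{a-1}(1-tq^i)} . \]
Both formulas follow on comparing this with (\ref{simplex}).\epf

Let $S$ be a polynomial ring over $\C$. Let $E$ and $F$ be vector spaces with
bases $e_1,\ldots,e_r$ and $f_1,\ldots,f_{r+p}$, and let
$L:S\otimes E\to S\otimes F$ be $S$-linear. The {\em Eagon--Northcott complex}
of $L$ is $0\to C_{p+1}\to\cdots\to C_1\to C_0$, where
\[ C_0=S,\qquad
C_{j+1}=S\otimes\Sym^jE\otimes{\textstyle\bigwedge^{p-j}}F\quad(0\le j\le p).
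\]
For $j\ge1$ the map $C_{j+1}\to C_j$ sends $v_1\cdots v_j\otimes\alpha$ to
$\sum_i v_1\cdots\widehat{v_i}\cdots v_j\otimes(Lv_i\wedge\alpha)$. The map
$\varepsilon:C_1\to C_0$ is given by
\[ \alpha\wedge Le_1\wedge\cdots\wedge Le_r
=\varepsilon(\alpha)\,f_1\wedge\cdots\wedge f_{r+p}. \]
The first theorem below is from \cite{EN} (see also \cite[Theorem A2.10]{Ei}).
The second combines the Auslander--Buchsbaum formula with the comparison of
local and sheaf cohomology \cite[Chapter 19 and Appendix 4]{Ei}.

\begin{thm}\label{EN}
If the ideal $I$ of $r\times r$ minors of $L$ is proper and has height $p+1$,
then the Eagon--Northcott complex is a free resolution of $S/I$.
\end{thm}

\begin{thm}\label{depth}
Let $M$ be a finitely generated graded module over
$P=\C[y_1,\ldots,y_{p+1}]$, where $\deg y_i=1$. Then $\Tor^P_i(M,\C)=0$ for
$i>p+1-\mathrm{depth}\,M$. Suppose moreover that
$M=\bigoplus_{k\in\Z}H^0(\PP^p,\mathcal G(k))$ for a coherent sheaf
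$\mathcal G$, that $j\ge1$, and that $H^i(\PP^p,\mathcal G(k))=0$ for $0<i<j$
and all $k$. Then $\mathrm{depth}\,M\ge j+1$.
\end{thm}

\section{The Periodic Operators}

Here we introduce a space of operators on $\C[z]$ that commute with
multiplication by $z^a$. Inside it we find a family, with $a-1$ parameters, in
which only one operator has a nonzero kernel.

\subsection{The Operators and Their Determinants}

Let $\omega=e^{2\pi\sqrt{-1}/a}$ and $w=z^a$. For $f\in\C(z)$ put
\[ (\tau f)(z)=f(\omega z),\qquad \pi(f)=\frac1a\sum_{i=0}^{a-1}\tau^if,\qquad
\Nm(f)=\prod_{i=0}^{a-1}\tau^if . \]
The map $\pi$ is $\C(w)$-linear, satisfies $\pi\tau=\pi$, and keeps those terms
of a power series whose exponents are multiples of $a$. We have
$\Nm(1-z/\xi)=1-w/\xi^a$. Hence only finitely many polynomials with constant
term $1$ have a given norm.

Let $\cH$ be the vector space of complex arrays $c=(c_{i,j})$, with
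$i\in[2,a]$ and $j\in\Z/a\Z$, such that
\begin{equation}\label{zero}
c_{a,j}=0\quad\mbox{whenever $j$ is coprime to $a$.}
\end{equation}
For $c\in\cH$ define $L_c:\C[z]\to z\C[z]$ by
\[ L_c(z^j)=(\omega^j-1)z^j+\sum_{i=2}^ac_{i,j}\,z^{i+j}\qquad(j\in\N). \]
This is a map of free $\C[w]$-modules, with bases $1,z,\ldots,z^{a-1}$ and
$z,z^2,\ldots,z^a$. Its determinant in these bases has the form
\begin{equation}\label{det}
\det L_c=\sum_{k=1}^{a-1}N_k(c)\,w^{k-1},
\end{equation}
where $N_k$ is a homogeneous polynomial of degree $ak$ if $c_{i,j}$ is given
degree $i$. Indeed, a term of the determinant picks a step
$i_j\in\{0\}\cup[2,a]$ in each column $j$, and it contributes to $N_k$ when
$\sum_j i_j=ak$. The value $k=a$ would force $i_j=a$ for all $j$, which
(\ref{zero}) excludes. For example, if $a=3$ then
$\det L_c=3c_{3,0}+c_{2,0}c_{2,1}c_{2,2}\,w$.

Thus $L_c$ has a nonzero kernel if and only if $N_1(c)=\cdots=N_{a-1}(c)=0$.

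\subsection{Sparse Polynomials}

Let $\emptyset\ne A\subseteq[2,a-1]$ and $n=\max A$. Let
\begin{equation}\label{U}
U(z)=1+\sum_{i\in A}\beta_iz^i,
\end{equation}
where the $\beta_i\in\C$ are algebraically independent over $\Q$. Put
\[ \cV=\mathrm{span}_\C\{z^i:\ i\in A\cup\{0\}\},\qquad
\cW=\{\pi(g/U):\ g\in\cV\}. \]
The next two lemmas exploit the fact that $1\notin A$. The double transitivity
used in the first proof is known (see \cite{Es} for much more general results);
we include the short argument.

\begin{lem}\label{roots}
Suppose that $\gcd A=1$.
\begin{itemize}
\item[{\rm (a)}] The roots $\xi_1,\ldots,\xi_n$ of $U$ have distinct $a$-th
powers.
\item[{\rm (b)}] If $\tilde U\in\cV$, $\tilde U(0)=1$ and
$\Nm(\tilde U)=\Nm(U)$, then $\tilde U(z)=U(\eta z)$ for some $\eta$ with
$\eta^a=1$.
\item[{\rm (c)}] If $f\in\C[z]$ and $\pi(f/U)\in\cW$, then the remainder of $f$
modulo $U$ lies in $\cV$.
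\end{itemize}
\end{lem}
\pf As a polynomial in $z$ and the $\beta_i$, $U$ is linear in the $\beta_i$
with coprime coefficients. So it is irreducible over $\overline{\Q}(\beta)$,
and its roots are simple. Since $\gcd A=1$, evaluations at two distinct points
$\xi,\xi'\in\C^*$ are linearly independent functionals on $\cV$. Therefore
\[ \{(g,\xi,\xi')\in\cV\times\C^*\times\C^*:\ \xi\ne\xi',\
g(\xi)=g(\xi')=0\} \]
is a vector bundle over an irreducible surface, and is irreducible of dimension
$\dim\cV$. Its subvariety $\xi^a=\xi'^a$ has smaller dimension and so does not
dominate $\cV$. This proves (a). Irreducibility also shows that the Galois
group of $U$ over $\overline{\Q}(\beta)$ is doubly transitive on the roots.

The permutation representation $\overline{\Q}^{\,n}$ is therefore the sum of
the line of constant vectors and an irreducible representation. The vectors
$(\eta_\nu)$ with $\sum_\nu\eta_\nu/\xi_\nu=0$ form a proper subrepresentation.
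It contains the constant vectors, as $1\notin A$, and hence contains nothing
else. In (b) we have $\tilde U=\prod_\nu(1-\eta_\nu z/\xi_\nu)$ with
$\eta_\nu^a=1$, and $\tilde U$ has no linear term. So all the $\eta_\nu$ are
equal, which proves (b).

In (c) we have $\pi((f-g)/U)=0$ for some $g\in\cV$. By (a), the functions
$\tau^i((f-g)/U)$ with $0<i<a$ have no pole at any $\xi_\nu$. Hence $(f-g)/U$
has none either, and $U$ divides $f-g$. Finally, the remainder of $g$ differs
from $g$ by a scalar multiple of $U\in\cV$.\epf

\begin{lem}\label{escape}
Suppose that $\gcd A=1$.
\begin{itemize}
\item[{\rm (a)}] $\pi(z^a/U)\notin\cW$.
\item[{\rm (b)}] If $\eta^a=1$ and $\eta\notin\{1,\omega\}$, then for some
$i\in A$
\[ \pi\left(\frac{z^i\,U(\eta z)}{U(z)U(\omega z)}\right)\notin\cW . \]
\end{itemize}
\end{lem}
\pf Let $\bar A$ be the image of $A$ in $\Z/n\Z$, and consider the subgroup
\[ \Gamma=\{h\in\Z/n\Z:\ h+\bar A\subseteq\bar A\}=d\Z/n\Z,\qquad d\mid n. \]
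The set $\bar A$ is a union of cosets of $\Gamma$ and contains $0$. It generates
$\Z/n\Z$ and does not contain $1$, so it is not a subgroup. Hence
$\bar A\setminus\Gamma$ is a nonempty union of cosets of $\Gamma$, and it too
generates $\Z/n\Z$.

(a) Suppose that $\pi(z^a/U)\in\cW$. Let $A'=(A\cup\{0\})\setminus\{n\}$, a set
of representatives for $\bar A$. Modulo $U$ we have
$z^n\equiv\sum_{i\in A'}\gamma_iz^i$ with algebraically independent $\gamma_i$.
Call $s\mapsto s-n+i$, for $s\ge n$ and $i\in A'$, an {\em $i$-move}. For
$0\le r<n$, the coefficient of $z^r$ in the remainder of $z^a$ is a sum of
monomials in the $\gamma_i$, one for each sequence of moves from $a$ to $r$.
There is no cancellation. So by Lemma \ref{roots}(c), every $r<n$ that can be
reached from $a$ lies in $A'$.

Since $a>n$, we may make one arbitrary move and then only $0$-moves. This
gives $a+\bar A\subseteq\bar A$. Thus $d\mid a$, and so $a-n\ge d$. Choose
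$k\in A$ with $n-d<k<n$, representing a coset in $\bar A\setminus\Gamma$. The
$k$-move takes $a$ to $a-n+k>n$, so it may be followed by another arbitrary
move. Hence $a+k+\bar A\subseteq\bar A$, and the class of $k$ lies in $\Gamma$.
This is a contradiction.

(b) Suppose that the displayed function lies in $\cW$ for all $i\in A$. As
$\omega^n\ne1$, there are unique $\lambda,\mu$ such that
$\delta_k=\eta^k-\lambda-\mu\omega^k$ vanishes for $k=0$ and for $k=n$. Then
\[ U(\eta z)=\lambda U(z)+\mu U(\omega z)
+\sum_{k\in A\setminus\{n\}}\delta_k\beta_kz^k . \]
For $0\le s<2n$ write
\[ \frac{z^s}{U(z)U(\omega z)}=\frac{f_s(z)}{U(z)}
+\frac{g_s(\omega z)}{U(\omega z)},\qquad \deg f_s,\ \deg g_s<n, \]
and put $h_s=f_s+g_s$. Then $\pi$ maps the left-hand side to $\pi(h_s/U)$. Both
$\pi(z^i/U(z))$ and $\pi(z^i/U(\omega z))=\omega^{-i}\pi(z^i/U(z))$ lie in
$\cW$, so Lemma \ref{roots}(c) gives
\begin{equation}\label{inV}
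\sum_{k\in A\setminus\{n\}}\delta_k\beta_k\,h_{i+k}\in\cV\qquad(i\in A).
\end{equation}
The coefficients of $h_s$ are rational functions of $\beta$ over $\Q(\omega)$.
By algebraic independence, (\ref{inV}) holds identically in $\beta$.

These rational functions are regular at the point $U=1-z^n$, where $U(z)$ and
$U(\omega z)$ are coprime and of degree $n$. Write $s=r+en$ with $0\le r<n$ and
$e\in\{0,1\}$. From
\[ \frac{z^s}{(1-z^n)(1-\omega^nz^n)}=\frac{z^r}{1-\omega^n}
\left(\frac1{1-z^n}-\frac{\omega^{(1-e)n}}{1-\omega^nz^n}\right) \]
we see that, at this point,
\[ h_s=\frac{1-\omega^{n-s}}{1-\omega^n}\,z^r . \]
Since $|n-s|<a$, the coefficient vanishes only if $s=n$, and then $r=0$. Now
differentiate (\ref{inV}) with respect to $\beta_k$ at $U=1-z^n$, where
$k\in A\setminus\{n\}$. If $\delta_k\ne0$, we find that the class of $i+k$ lies
in $\bar A$ for all $i\in A$; that is, the class of $k$ lies in $\Gamma$.

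Hence $\delta_k=0$ for all $k\in A$ whose class is not in $\Gamma$. For such a
$k$, the map $x\mapsto\lambda+\mu x$ fixes $1$ and sends the three distinct
points $1,\omega^k,\omega^n$ into the unit circle. So it is either constant or
maps the unit circle onto itself, and $(\lambda,\mu)$ is $(1,0)$ or $(0,1)$.
Put $\theta=\eta$ in the first case and $\theta=\eta/\omega$ in the second.
Then $\theta^n=1$, and $\theta^k=1$ for all $k$ in the generating set
$\bar A\setminus\Gamma$. Thus $\theta=1$, contrary to the hypothesis on
$\eta$.\epf

\subsection{An Injective Family}

For $u=(u_2,\ldots,u_a)\in\C^{a-1}$ and $c\in\cH$ let
$u\cdot c=(u_ic_{i,j})\in\cH$.

\begin{thm}\label{generic}
There exists $c\in\cH$ such that $L_{u\cdot c}$ is injective for every $u\ne0$.
\end{thm}
\pf Fix a nonempty set $K\subseteq[2,a]$. It suffices to find a nonempty
Zariski open set of arrays $c$ that work for all $u$ with support $K$, since
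finitely many such open sets have a common point. We may assume that
$c_{i,j}\ne0$ except where (\ref{zero}) applies.

\smallskip
{\em Case 1: $a\notin K$.} If $V\ne0$, then $L_{u\cdot c}V$ has degree exactly
$\deg V+\max K$, so it is nonzero.

\smallskip
{\em Case 2: $a\in K$ and $g=\gcd K>1$.} The operator preserves exponents
modulo $g$, so we need only consider $V\ne0$ whose exponents lie in one class
modulo $g$. If this class is nonzero, then no exponent is divisible by $a$, and
the lowest term of $V$ contributes a nonzero lowest term to $L_{u\cdot c}V$. If
it is zero, then $\deg V$ is not coprime to $a$, and $L_{u\cdot c}V$ has degree
exactly $\deg V+a$.

\smallskip
{\em Case 3: $a\in K$ and $\gcd K=1$.} Put $A=K\setminus\{a\}$ and $m=|A|\ge1$.
Let $\cH_K\subseteq\cH$ consist of the arrays with $c_{i,j}=0$ for $i\notin K$,
and let $\Sigma\subseteq\cH_K$ be the zero set of $N_1,\ldots,N_{a-1}$. We must
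show that $(\C^*)^K\cdot\Sigma$ is not Zariski dense in $\cH_K$. Suppose that
it is.

By homogeneity, $\Sigma$ and its irreducible components are stable under the
one-parameter subgroup $(s^i)_{i\in K}$ of the $(m+1)$-dimensional torus
$(\C^*)^K$. Hence $\Sigma$ has a component $Y$ of codimension at most $m$ in
$\cH_K$, and $0\in Y$. Consider the $2m$-dimensional subspace of $\cH_K$ given
by $c_{a,j}=0$ and $c_{i,j}=\tilde\beta_i\omega^j-\beta_i$ for $i\in A$. On it,
\[ L_c=\tilde U\tau-U,\qquad
\tilde U=1+\sum_{i\in A}\tilde\beta_iz^i,\qquad
U=1+\sum_{i\in A}\beta_iz^i . \]
This subspace meets $Y$ in a variety of dimension at least $m$. At each point
of the intersection there is $V\ne0$ with
\begin{equation}\label{kernel}
\tilde U(z)\,V(\omega z)=U(z)\,V(z),
\end{equation}
and taking norms gives $\Nm(\tilde U)=\Nm(U)$. So the projection of the
intersection to the coordinates $\beta\in\C^m$ has finite fibers, and is
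therefore dominant. Choose a point $c$ of the intersection at which the
$\beta_i$ are algebraically independent over $\Q$. Then $U$ is as in
(\ref{U}).

We now compute the differential of (\ref{det}) at $c$. Regard $L_c$ as an
endomorphism of $\C(z)$ over $\C(w)$. By (\ref{kernel}),
\[ L_cf=UV\cdot(\tau-1)(f/V). \]
So the kernel of $L_c$ is the line spanned by $V$, and its image is the kernel
of the functional $f\mapsto\pi(f/(UV))$. The adjugate of $L_c$ thus has rank
one, and the derivative of the determinant in the direction of an operator $D$
is a fixed nonzero element of $\C(w)$ times
\[ \Phi(D)=\pi\left(\frac{DV}{UV}\right). \]
The value $\Phi(D)$ is the same for all nonzero solutions $V\in\C(z)$ of
(\ref{kernel}). Let $D$ range over the directions $L_{c'}-L_0$ with
$c'\in\cH_K$. These include $z^i$ and $z^i\tau^{-1}$ for $i\in A$, and also
$z^a\pi$. Since the $N_k$ vanish on $Y$, which has codimension at most $m$, the
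values $\Phi(D)$ span a complex vector space of dimension at most $m$.

We have $\Phi(z^i)=\pi(z^i/U)$ and
$\partial\,\Nm(U)/\partial\beta_i=a\,\Nm(U)\,\pi(z^i/U)$. The map
$\beta\mapsto\Nm(U)$ has finite fibers, so its differential is injective at the
generic point $\beta$. The $m$ functions $\Phi(z^i)$ are therefore linearly
independent, and so they span all the values of $\Phi$. In particular,
\begin{equation}\label{allinW}
\Phi(z^a\pi)\in\cW,\qquad \Phi(z^i\tau^{-1})\in\cW\quad(i\in A).
\end{equation}

Suppose first that $g=\gcd A>1$. Then $g\nmid a$. By (\ref{kernel}) the order
of $V$ at $0$ is a multiple of $a$, so we may take $V(0)=1$. Then
$\Phi(z^a\pi)=z^a\,\pi(V)\,\pi(1/(UV))$ is a power series beginning with $z^a$.
But $\cW\subseteq\C[[z^g]]$, which contradicts (\ref{allinW}).

Suppose now that $\gcd A=1$. By Lemma \ref{roots}(b), $\tilde U(z)=U(\eta z)$
with $\eta^a=1$. If $\eta=1$ we may take $V=1$, and if $\eta=\omega$ we may
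take $V=1/U$. In both cases $\Phi(z^a\pi)=\pi(z^a/U)$, so (\ref{allinW})
contradicts Lemma \ref{escape}(a). For any other $\eta$, the relations
$\pi\tau=\pi$ and (\ref{kernel}) give
\[ \Phi(z^i\tau^{-1})
=\omega^i\,\pi\left(\frac{z^i\,V(z)}{U(\omega z)V(\omega z)}\right)
=\omega^i\,\pi\left(\frac{z^i\,U(\eta z)}{U(z)U(\omega z)}\right), \]
so (\ref{allinW}) contradicts Lemma \ref{escape}(b).\epf

\section{The Catalan Ideals}

We now attach an ideal to each admissible $b$, and show that these ideals
account for both $\Cat(a,b;q)$ and $G_b(q)$. The solution of Problem
\ref{prob} follows.

\subsection{The Ideals of Minors}

Put $p=a-2$ and $S=\C[u_2,\ldots,u_a]$, with $\deg u_i=i$. Fix $c$ as in
Theorem \ref{generic}, and regard $L=L_{u\cdot c}$ as an $S[w]$-linear map
$S[z]\to zS[z]$. It preserves degrees if we set $\deg z=-1$. From now on $N_k$
stands for $N_k(u\cdot c)$, an element of $S$ of degree $ak$.

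For admissible $b$ let
\[ E_b=\mathrm{span}_\C\{1,z,\ldots,z^b\},\qquad
F_b=\mathrm{span}_\C\{z,z^2,\ldots,z^{b+a-1}\}, \]
so that $\dim F_b-\dim E_b=p$. By (\ref{zero}), $L(z^b)$ has no term in
$z^{b+a}$. Hence $L$ restricts to a map $L_b:S\otimes E_b\to S\otimes F_b$. Let
$I_b\subseteq S$ be its ideal of maximal minors, and let $C(b)$ be its
Eagon--Northcott complex, with last map $\varepsilon_b$. For example, if $a=3$
then $I_1=(u_2,u_3)$, $I_2=(u_2^2,u_3)$ and $(N_1,N_2)=(u_2^3,u_3)$.

\begin{pro}\label{minors}
Let $b$ be admissible. Then $S/I_b$ is finite dimensional, $C(b)$ is a free
resolution of it, and
\[ \Hilb(S/I_b)=\Cat(a,b;q). \]
If $b'>b$ is also admissible, then $I_{b'}\subseteq I_b$.
\end{pro}
\pf By Theorem \ref{generic}, $L_b$ has full rank at every $u\ne0$. At $u=0$
it annihilates $1$. So the zero set of $I_b$ is the origin, $I_b$ has height
$a-1=p+1$, and Theorem \ref{EN} applies.

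The map $\varepsilon_b$ raises degrees by $\sigma=\sum_{i=1}^{a-1}(b+i)$, and
the other maps of $C(b)$ preserve them. Writing $[s^p]$ for the coefficient of
$s^p$, we get
\begin{align*}
\frac{\Hilb(S/I_b)}{\Hilb(S)}
&=1-q^\sigma\,[s^p]\,
\frac{\prod_{j=1}^{b+a-1}(1+sq^{-j})}{\prod_{j=0}^{b}(1+sq^{-j})}\\
&=1-[s^p]\,\frac{\prod_{i=1}^{a-1}(q^{b+i}+s)}{1+s}
\;=\;\prod_{i=1}^{a-1}(1-q^{b+i}).
\end{align*}
Since $\Hilb(S)=\prod_{i=2}^a(1-q^i)^{-1}$, this gives (\ref{cat}).

Finally, the first $b+1$ columns of $L_{b'}$ are those of $L_b$, extended by
zeros. Laplace expansion along these columns gives $I_{b'}\subseteq I_b$.\epf

Taking the Hilbert series of $I_b/I_{b'}$ proves the monotonicity conjecture.

\begin{cor}\label{mono}
Let $b<b'$ be admissible. Then $\Cat(a,b';q)-\Cat(a,b;q)\in\N[q]$.
\end{cor}

\subsection{The Shift from $b$ to $b+a$}

Let $\zeta\in\C$. Multiplication by $w-\zeta$ maps $E_b$ to $E_{b+a}$ and $F_b$
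to $F_{b+a}$, and it commutes with $L$. Applying it to all $p$ factors gives
maps
\[ \psi_\zeta:\ \Sym^jE_b\otimes{\textstyle\bigwedge^{p-j}}F_b\longrightarrow
\Sym^jE_{b+a}\otimes{\textstyle\bigwedge^{p-j}}F_{b+a}\qquad(0\le j\le p), \]
and hence maps $C_{j+1}(b)\to C_{j+1}(b+a)$. On $C_0(b)=S$ let $\psi_\zeta$ be
multiplication by $N(\zeta)=\sum_{k=1}^{a-1}N_k\zeta^{k-1}$.

\begin{lem}\label{chain}
After some of the maps $\varepsilon_b$ are replaced by their negatives,
$\psi_\zeta:C(b)\to C(b+a)$ is a map of complexes for all $\zeta$ and all
admissible $b$.
\end{lem}
\pf Only the square involving $\varepsilon$ needs checking. Use the bases
\[ 1,\ldots,z^{a-1},\ (w-\zeta)z^j\quad(0\le j\le b) \]
of $E_{b+a}$ and
\[ z,\ldots,z^a,\ (w-\zeta)z^j\quad(1\le j\le b+a-1) \]
of $F_{b+a}$. They differ from the monomial bases by unitriangular matrices. In
these bases $L_{b+a}$ is block triangular. One diagonal block is $L_b$. The
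other is the $a\times a$ matrix of $L$ at $w=\zeta$, whose determinant is
$N(\zeta)$ by (\ref{det}). Hence
\[ \varepsilon_{b+a}(\psi_\zeta\alpha)=\pm N(\zeta)\,\varepsilon_b(\alpha), \]
with a sign depending only on $b$. The signs can be removed one after another
along each residue class modulo $a$.\epf

The maps $\psi_\zeta$ commute with each other, and they are polynomials of
degree at most $p$ in $\zeta$. Write
$\psi_\zeta=\sum_{k=1}^{a-1}y_k\zeta^{k-1}$. The $y_k$ are then commuting maps
of complexes $C(b)\to C(b+a)$, and $y_k$ acts on $C_0$ as multiplication by
$N_k$. In particular, $N_kI_b\subseteq I_{b+a}$.

Fix an admissible $\rho<a$. For $0\le j\le p$, the space
\[ M_j=\bigoplus_{k\ge0}\Sym^jE_{\rho+ka}\otimes
{\textstyle\bigwedge^{p-j}}F_{\rho+ka} \]
is a module over $P=\C[y_1,\ldots,y_{a-1}]$, graded by $k$. We study it by
sorting exponents according to their residues modulo $a$, as in Proposition
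\ref{change}. The covering $(\PP^1)^p\to\PP^p$ that appears is the one used in
geometric proofs of Hermite reciprocity (see \cite{RS}).

\begin{lem}\label{tor}
Let $0\le j\le p$. Then $\Tor_i^P(M_j,\C)=0$ for $i>p-j$.
\end{lem}
\pf The module $M_j$ is a direct summand of
$\bigoplus_{k\ge0}E_{\rho+ka}^{\otimes j}\otimes F_{\rho+ka}^{\otimes(p-j)}$.
On the latter, $\psi_\zeta$ is multiplication by $\prod_{l=1}^p(w_l-\zeta)$,
where $w_l$ denotes $w$ in the $l$-th factor. So $y_1,\ldots,y_{p+1}$ act, up
to sign, as the elementary symmetric polynomials $e_p,\ldots,e_0$ in
$w_1,\ldots,w_p$. These are sections of $\mathcal O(1,\ldots,1)$ that define a
finite morphism $(\PP^1)^p\to\PP^p$.

Let $\C[w]_{\le l}$ be the space of polynomials of degree at most $l$. Then
\begin{align*}
E_{\rho+ka}&=\bigoplus_{r=0}^{\rho}z^r\,\C[w]_{\le k}\ \oplus
\bigoplus_{r=\rho+1}^{a-1}z^r\,\C[w]_{\le k-1},\\
F_{\rho+ka}&=\bigoplus_{r=1}^{\rho-1}z^r\,\C[w]_{\le k+1}\ \oplus\
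\bigoplus_{r=\rho}^{a}z^r\,\C[w]_{\le k}.
\end{align*}
It therefore suffices to treat the finitely generated $P$-modules
\[ M=\bigoplus_{k\ge0}H^0\bigl((\PP^1)^p,\mathcal O(k+d_1,\ldots,k+d_p)\bigr),
\]
where $d_1,\ldots,d_j\in\{-1,0\}$ and $d_{j+1},\ldots,d_p\in\{0,1\}$. By
Theorem \ref{depth}, we need to show that $\mathrm{depth}\,M\ge j+1$.

For $j=0$ this holds because $e_0$ acts injectively. Let $j\ge1$, and let
$\mathcal G$ be the direct image of $\mathcal O(d_1,\ldots,d_p)$ on $\PP^p$.
The cohomology of $\mathcal G(k)$ is that of $\mathcal O(k+d_1,\ldots,k+d_p)$,
which is given by the K\"unneth formula. If $k\ge0$ then no factor has an
$H^1$, so $H^i(\mathcal G(k))=0$ for $i>0$. If $k<0$ then the first $j$ factors
have no $H^0$, so $H^i(\mathcal G(k))=0$ for $0\le i<j$. Thus
$M=\bigoplus_{k\in\Z}H^0(\mathcal G(k))$, and the second part of Theorem
\ref{depth} applies.\epf

\subsection{Main Theorems}

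Our solution of Problem \ref{prob} reads as follows.

\begin{thm}\label{main}
There is a function $J:R\to\Z$ satisfying {\rm (J1)} and {\rm (J2)}. It can be
chosen so that $\mn(x)-a<J(x)\le\mn(x)$ for all $x\in R$.
\end{thm}

We derive it from an algebraic interpretation of $G_b$. The geometric picture
behind this interpretation is that singular matrix pencils fall into components
according to the least degree of a kernel vector \cite{Wa}; the proof does not
use that result.

\begin{thm}\label{box}
Let $b$ be admissible. Then
\[ \Hilb\bigl(S/(I_b+(N_1,\ldots,N_{a-1}))\bigr)=G_b(q). \]
\end{thm}
\pf Write $b=\rho+ka$ with $0<\rho<a$. For $l<0$ put $I_l=S$ and $C(l)=0$. The
commuting maps $y_1,\ldots,y_{a-1}$ give a double complex of finitely generated
free $S$-modules
\[ T_{i,j}={\textstyle\bigwedge^i}\C^{a-1}\otimes C_j(b-ia)
\qquad(0\le i,j\le a-1), \]
with the Koszul differential in the direction of $i$. Let $T$ be its total
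complex. By Proposition \ref{minors}, $T$ has the same homology as the Koszul
complex
\begin{equation}\label{koszul}
\cdots\to{\textstyle\bigwedge^2}\C^{a-1}\otimes S/I_{b-2a}\to
\C^{a-1}\otimes S/I_{b-a}\to S/I_b\to0,
\end{equation}
whose maps are given by $N_1,\ldots,N_{a-1}$. In particular, the homology
modules of $T$ have finite length and are supported at the origin, and
\[ H_0(T)=S/(I_b+(N_1,\ldots,N_{a-1}))\ne0 . \]

Next consider $T\otimes_S\C$, and take homology in the direction of $i$ first.
The terms coming from $C_0$ lie in total degrees at most $a-1$. For
$0\le j\le p$, the terms coming from $C_{j+1}$ give the degree $k$ part of
$\Tor_i^P(M_j,\C)$ in total degree $i+j+1$. By Lemma \ref{tor}, this vanishes
when $i+j+1>p+1=a-1$. Hence
\begin{equation}\label{vanish}
H_l(T\otimes_S\C)=0\qquad(l>a-1).
\end{equation}

Let $h$ be the largest index with $H_h(T)\ne0$. As $S$ has $a-1$ variables, the
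spectral sequence
\[ \Tor^S_r(H_s(T),\C)\ \Longrightarrow\ H_{r+s}(T\otimes_S\C) \]
is concentrated in $r\le a-1$, $s\le h$. So its corner term
$\Tor^S_{a-1}(H_h(T),\C)$ survives. This term is the socle of $H_h(T)$, which
is nonzero. By (\ref{vanish}), $h=0$.

Thus (\ref{koszul}) is exact in positive homological degrees. Since
$\deg N_i=ai$, its graded Euler characteristic is the right-hand side of
(\ref{down}), which equals $G_b(q)$.\epf

The ideals $I_b$ decrease with $b$, while $N_1,\ldots,N_{a-1}$ do not depend on
$b$. This proves that the germs are nonnegative.

\begin{cor}\label{germs}
Let $b<b'$ be admissible. Then $G_b(q)\in\N[q]$ and
$G_{b'}(q)-G_b(q)\in\N[q]$.
\end{cor}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $b_1<b_2<\cdots$ be the admissible integers, and put $b_0=-1$. The sets
\[ X_r=\{x\in\Bx:\ b_{r-1}<\dn(x)\le b_r\}\qquad(r\ge1) \]
partition $\Bx$. By Corollary \ref{germs} we may write
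$G_{b_r}-G_{b_{r-1}}=q^{j_1}+\cdots+q^{j_l}$ with $j_1\le\cdots\le j_l$, and
then
\[ \sum_{x\in X_r}q^{\mn(x)}=\sum_{\nu=1}^l q^{j_\nu}[a]_q . \]
Each summand on the right has exactly one exponent divisible by $a$. Hence
$X_r\cap R$ has $l$ elements. List them as $x^{(1)},\ldots,x^{(l)}$ by
increasing $\mn$, breaking ties lexicographically. Then
$j_\nu\le\mn(x^{(\nu)})<j_\nu+a$, and we set $J(x^{(\nu)})=j_\nu$. This defines
$J$ on $R\cap\Bx$, and
\begin{equation}\label{onbox}
\sum_{x\in R\cap\Bx\cap\Delta_b}q^{J(x)}=G_b(q)
\end{equation}
for every admissible $b$. Both sides vanish for $b<0$.

Every element of $R$ is uniquely of the form $x+ay$ with $x\in R\cap\Bx$ and
$y\in\Z^{a-1}$. Put $J(x+ay)=J(x)+a\cdot\mn(y)$. Then (J1) and the inequalities
of the theorem hold on all of $R$. Moreover, $x+ay\in\Delta_b$ if and only if
$y\in\N^{a-1}$ and $x\in\Delta_{b-a\cdot\dn(y)}$. If $b$ is admissible, then
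$b-a\cdot\dn(y)$ is admissible or negative. So (\ref{onbox}) and (\ref{up})
give
\[ \sum_{x\in R\cap\Delta_b}q^{J(x)}
=\sum_{y\in\N^{a-1}}q^{a\cdot\mn(y)}\,G_{b-a\cdot\dn(y)}(q)=\Cat(a,b;q), \]
which is (J2).\epf

We end with the identity of the title. It writes each $\Cat(a,b;q)$ as a sum of
$a^{a-2}$ shifted Gaussian coefficients in $q^a$, with shifts that do not
depend on $b$, as predicted in \cite{Jo}.

\begin{cor}\label{carlitz}
Let $J$ be the statistic constructed above, and let $\rho<a$ be admissible.
Then
\[ \sum_{k\ge0}\Cat(a,\rho+ka;q)\,t^k=
\frac{\displaystyle\sum_{x\in R\cap\Bx}
t^{\lceil(\dn(x)-\rho)/a\rceil}\,q^{J(x)}}
{\displaystyle\prod_{i=0}^{a-1}(1-tq^{ai})} \]
in $\Z[q][[t]]$. Furthermore,
$\sum_{x\in R\cap\Bx}q^{J(x)}=\prod_{i=2}^{a-1}[a]_{q^i}$.
\end{cor}
\pf For $x\in R\cap\Bx$ and $y\in\N^{a-1}$, the point $x+ay$ lies in
$\Delta_{\rho+ka}$ if and only if $k\ge\dn(y)+\lceil(\dn(x)-\rho)/a\rceil$.
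Summing over $k$ and $y$, and using (J1) and (J2), gives the first formula. The
second is (\ref{onbox}) for an admissible $b\ge(a-1)^2$, because then
$\Bx\subseteq\Delta_b$ and $[a]_q\,G_b(q)=\prod_{i=1}^{a-1}[a]_{q^i}$.\epf

\end{document}
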